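\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\MD}{\mathsf D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}

\title[Product approximations of determinantal processes]{The optimal exponent for product approximations of determinantal processes}
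\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the determinantal process of a matrix with $n$ rows to its $1$-out process, in which every row picks a column independently. For signed incidence matrices of $C_4$-free bipartite graphs with row degree $d$ and fixed column degree $k+1$, a class that includes Kalai's hypertrees, M\'esz\'aros and Peled (2026) coupled the two processes so that they differ in $o(n)$ elements as $d\to\infty$. We show that $O(n\,d^{-1/2}\log^{3/2}d)$ elements suffice, as a special case of a bound for arbitrary real matrices, and that no exponent larger than $1/2$ is valid for all $k$. In particular, a random $k$-dimensional hypertree on $N$ vertices can be obtained from the random $1$-out complex by changing $O(N^{k-1/2}\log^{3/2}N)$ faces in expectation.
\end{abstract}

\maketitle

\section{Introduction}

Determinantal measures are among the best studied models of repulsion in discrete probability (see, e.g.,~\cite{Lyons03}). The basic examples are the uniform spanning tree and its higher-dimensional analogue, the random hypertree of Kalai~\cite{Kalai83}. In general, one is given a real matrix $B$ with rows indexed by $V=\{1,\ldots,n\}$ and columns indexed by a finite set $U$. If $K$ is the orthogonal projection of $\R^U$ onto the row space of $B$, the \emph{determinantal process} of $B$ is the random set $T\subset U$ such that
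\[
\P(S\subset T)=\det\,(K_{uu'})_{u,u'\in S}\quad\mbox{for all }S\subset U\,.
\]
Its size is the rank of $B$. Rescaling a row has no effect on $T$, so we assume that the rows are unit vectors.

The same matrix defines a much simpler object. Let every $v\in V$ independently pick a column $R(v)$, with $\P(R(v)=u)=B_{vu}^2$. The \emph{$1$-out process} of $B$ is the multiset $Y=\sum_v e_{R(v)}\in\Z_+^U$, and we write $X$ for the underlying set. We identify sets with their indicator vectors and compare laws in the $L^1$-Wasserstein distance
\[
W_1(\xi,\xi')=\min\E\,\|\xi-\xi'\|_1\,,
\]
where the minimum is over couplings. Since $|T\triangle X|\leq\|T-Y\|_1$, we have $W_1(T,X)\leq W_1(T,Y)$.

\begin{definition*}
A \emph{$(d,k)$-incidence matrix} is a matrix with entries in $\{0,\pm d^{-1/2}\}$ in which every row has $d$ nonzero entries, every column has $k+1$ nonzero entries, and the supports of any two rows share at most one column.
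\end{definition*}

Spanning trees of $d$-regular graphs arise from such matrices with $k=1$, and $k$-dimensional hypertrees on $N$ vertices arise with $d=N-k$. The local limit of $T$ as $d\to\infty$ was found by Nachmias and Peres~\cite{NP22} for spanning trees, by M\'esz\'aros~\cite{Meszaros22} for hypertrees, and by Nachmias and Peled~\cite{NP25} for the whole class.

M\'esz\'aros and Peled~\cite{MP} recently showed that $T$ and $X$ are also close globally. For spanning trees of graphs of minimum degree $d$, they proved that
\[
W_1(T,X)=O\big(n\,d^{-1/2}\log d\big)\,,
\]
by applying Marton's transport inequality~\cite{Marton86} to the tree oriented towards a root. For general $(d,k)$-incidence matrices with $k$ fixed, they proved that
\[
W_1(T,X)=o(n)\quad\mbox{as }d\to\infty\,.
\]
The proof of the latter goes through the local limit, and leaves the rate undetermined for $k\geq2$.

Our main result gives a polynomial rate. It applies to every matrix, in terms of the following measure of the overlap between rows:
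\begin{equation}\label{eq:kappa}
\kappa(B)=\frac1n\sum_{v\in V}\ \max_{\phi\in[-1,1]^U}\ \sum_{w\neq v}\Big(\sum_{u\in U}\phi(u)B_{vu}B_{wu}\Big)^2\,.
\end{equation}
In a $(d,k)$-incidence matrix each row meets $dk$ other rows, each in a single column, and so $\kappa(B)=k/d$.

\begin{maintheorem}\label{thm:upper}
There is an absolute constant $C$ such that for every real matrix $B$ with $n$ unit rows, and every $\kappa>0$ with $\kappa(B)\leq\kappa$,
\begin{equation}\label{eq:upper}
W_1(T,Y)\leq C\,n\sqrt\kappa\,\log^{3/2}(2+1/\kappa)\,.
\end{equation}
In particular, for every $(d,k)$-incidence matrix,
\begin{equation}\label{eq:upper-incidence}
W_1(T,X)\leq W_1(T,Y)\leq C\,n\sqrt{k/d}\,\log^{3/2}(2+d/k)\,.
\end{equation}
\end{maintheorem}

The second result shows that the exponent $1/2$ in~\eqref{eq:upper} is optimal, even among incidence matrices and with constants that may depend on $k$.

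\begin{maintheorem}\label{thm:lower}
Fix $k\geq2$ and $0<\epsilon<1$, and set
\[
\alpha_k=\frac{\log(k+1)}{\log k+\log(k+1)}\,,\qquad\mbox{so that }\alpha_k\to\tfrac12\mbox{ as }k\to\infty\,.
\]
For every sufficiently large prime $d$, and every multiple $n$ of $(k+1)d$, there is a $(d,k)$-incidence matrix with $n$ rows for which
\begin{equation}\label{eq:lower}
W_1(T,X)\geq n\,d^{-\alpha_k-\epsilon}\,.
\end{equation}
\end{maintheorem}

\begin{remark}
Collisions between the choices $R(v)$ have density $O(1/d)$, as do cycles of any fixed length, which might suggest a rate of $d^{-1+o(1)}$. By Theorem~\ref{thm:lower} this fails already for $k=2$, where $\alpha_2<0.62$. The obstruction comes from cycles of length of order $\log d$.
\end{remark}

\begin{remark}
The two theorems determine the best exponent that holds for all $k$. For an individual $k\geq2$ they only place it in $[\frac12,\alpha_k]$. We do not claim that~\eqref{eq:upper-incidence} is sharp for hypertrees, which are discussed in \S\ref{sec:application}. For spanning trees, the bound of~\cite{MP} has a smaller power of the logarithm than ours.
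\end{remark}

To prove Theorem~\ref{thm:upper} we make the rows independent one at a time. Each step changes the law by a positive semidefinite form in two points. Alexandrov's inequality shows that minus the log-probability is a form of the same kind, up to terms that cancel. Pairing the two bounds the relative entropy between $T$ and $Y$ after each has been observed through noise. The transport bound follows by summing over noise levels.

\section{Approximation for orthonormal rows}\label{sec:orthonormal}

We begin with matrices whose rows $r_1,\ldots,r_n$ are orthonormal; the general case is reduced to this one in \S\ref{sec:general}. Let $\Pi_j$ be the orthogonal projection onto the span of $r_1,\ldots,r_{j-1}$, and put
\[
\kappa_j=\max_{\phi\in[-1,1]^U}\|\Pi_j(\phi\,r_j)\|^2\,,
\]
where $\phi\,r_j$ is the coordinatewise product and $\|\cdot\|$ is the Euclidean norm. In this section and the next, $\lesssim$ hides an absolute constant.

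\begin{theorem}\label{thm:orthonormal}
If $\sum_j\kappa_j\leq\delta^2n$ for some $0<\delta\leq\frac12$, then
\begin{equation}\label{eq:orthonormal}
W_1(T,Y)\lesssim n\,\delta\log^{3/2}(1/\delta)\,.
\end{equation}
\end{theorem}

Let $p_u=\sum_vr_v(u)^2$, so that $\sum_up_u=n$. After discarding zero columns, all $p_u$ are positive. Let $B_j$ consist of the first $j$ rows of $B$. For $0\leq j\leq n$, define the random multiset
\[
\xi^j=T^j+\sum_{v>j}e_{R(v)}\,,
\]
where $T^j$ is the determinantal process of $B_j$, independent of the $R(v)$. Thus $\xi^0=Y$, and $\xi^n$ has the law of $T$. By the Cauchy--Binet formula, the generating function of $\xi^j$ is
\[
\E\prod_uz_u^{\xi^j_u}=\det(B_jZB_j^{\top})\prod_{v>j}\langle r_v,Zr_v\rangle=\det\Big(\sum_uz_uA^j_u\Big)\,,\qquad Z=\diag(z)\,.
\]
Here $A^j_u$ is obtained from $(r_v(u)r_w(u))_{v,w}$ by setting to zero all off-diagonal entries outside the top left $j\times j$ block. These matrices are positive semidefinite, with $\tr A^j_u=p_u$ and $\sum_uA^j_u=I$.

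Fix $\epsilon,\theta\in(0,1)$. Add to $\xi^j$ an independent Poisson process on $U$ of intensity $\epsilon p$, and then delete each point independently with probability $\theta$. Let $\mu^j$ be the law of the result. Its generating function is
\begin{equation}\label{eq:noisy}
g_j(z)=\det\Big(\theta I+(1-\theta)\sum_uz_uA^j_u\Big)\exp\Big(\epsilon(1-\theta)\sum_up_u(z_u-1)\Big)\,.
\end{equation}
The main step is the following estimate on the relative entropy $\KL(\cdot\,\|\,\cdot)$.

\begin{proposition}\label{prop:entropy}
With $\ell=\log(1+\frac1{\epsilon\theta})$, we have
\begin{equation}\label{eq:entropy}
\KL(\mu^n\,\|\,\mu^0)\leq\frac{\pi\ell}{2\theta}\sum_{j=1}^n\kappa_j\,.
\end{equation}
\end{proposition}

We use two classical inequalities. The \emph{mixed discriminant} $\MD$ is the symmetric multilinear form in $m$ real symmetric $m\times m$ matrices such that $\MD(M,\ldots,M)=\det M$.

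\begin{proposition}[Alexandrov~\cite{Alexandrov38}]\label{prop:alexandrov}
If $M_2,\ldots,M_m$ are positive semidefinite and $M$ is symmetric, then
\[
\MD(M,M,M_3,\ldots,M_m)\,\MD(M_2,M_2,M_3,\ldots,M_m)\leq\MD(M,M_2,M_3,\ldots,M_m)^2\,.
\]
\end{proposition}

\begin{proposition}[Little Grothendieck inequality~\cite{Rietz74,Nesterov98}]\label{prop:grothendieck}
If $\Gamma$ and $\Sigma$ are real positive semidefinite matrices indexed by $U$, and $\Sigma_{uu}\leq1$ for all $u$, then
\[
\tr(\Gamma\Sigma)\leq\frac\pi2\max_{\phi\in[-1,1]^U}\phi^{\top}\Gamma\phi\,.
\]
\end{proposition}

For power series in $z$, write $f\ll g$ if every coefficient of $f$ is at most the corresponding coefficient of $g$. The adjugate of a matrix $M$ is denoted by $\adj M$.

\begin{lemma}\label{lem:adjugate}
Let $M(z)=\theta I+\sum_uz_uM_u$ with all $M_u$ positive semidefinite. For every unit vector $w$,
\[
0\ll w^{\top}\adj M(z)\,w\ll\theta^{-1}\det M(z)\,.
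\]
\end{lemma}

\begin{proof}
If all the coefficient matrices of an affine matrix function of $z$ are positive semidefinite, its determinant has nonnegative coefficients: decompose them into rank one matrices and apply Cauchy--Binet. This applies to the compression of $M(z)$ to $w^\perp$, whose determinant is $w^{\top}\adj M(z)\,w$. It also applies to $M(z)-\theta ww^{\top}$, whose determinant is $\det M(z)-\theta\,w^{\top}\adj M(z)\,w$.
\end{proof}

For $x\in\Z_+^U$ abbreviate $x+e_u$ to $x+u$, and define
\[
\hat\mu^j(x)=x!\,\mu^j(x)=\partial^xg_j(0)\,,\qquad F_j(x)=-\log\hat\mu^j(x)\,.
\]
Differentiating~\eqref{eq:noisy} in $z_u$, and applying Lemma~\ref{lem:adjugate} to the eigenvectors of $A^j_u$, gives
\[
\epsilon(1-\theta)p_u\,g_j\ll\partial_ug_j\ll(\epsilon+\theta^{-1})(1-\theta)p_u\,g_j\,.
\]
As $g_j(0)>0$, it follows that $\hat\mu^j$ is positive everywhere and
\begin{equation}\label{eq:ratio}
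\epsilon(1-\theta)p_u\leq\frac{\hat\mu^j(x+u)}{\hat\mu^j(x)}\leq(\epsilon+\theta^{-1})(1-\theta)p_u\,.
\end{equation}
In particular, $F_j$ grows at most linearly. All our laws have Poisson tails, so the sums below converge absolutely.

The next lemma is a quantitative instance of a known fact: the entrywise logarithm of a positive symmetric matrix with one positive eigenvalue is conditionally negative definite (see~\cite{Bapat88}).

\begin{lemma}\label{lem:psd}
For every $j$ and $x$ there are a vector $a\in\R^U$ and a positive semidefinite matrix $\Sigma$, with $\Sigma_{uu}\leq\ell$ for all $u$, such that
\[
F_j(x+u+u')=a_u+a_{u'}+\Sigma_{uu'}\quad\mbox{for all }u,u'\in U\,.
\]
\end{lemma}

\begin{proof}
We first claim that for every $w\in\R^U$,
\begin{equation}\label{eq:log-concave}
\hat\mu^j(x)\sum_{u,u'}w_uw_{u'}\,\hat\mu^j(x+u+u')\leq\Big(\sum_uw_u\,\hat\mu^j(x+u)\Big)^2\,.
\end{equation}
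Replace the factor $\exp(\cdot)$ in~\eqref{eq:noisy} by $(1+\cdot/s)^s$ for a large integer $s$. The resulting polynomial is $\det(M_0+\sum_uz_uM_u)$ for block diagonal positive semidefinite matrices of size $m=n+s$. Let $M=\sum_uw_uM_u$ and $m'=m-\|x\|_1$. For $i=0,1,2$, applying $\partial^x(\sum_uw_u\partial_u)^i$ to this polynomial at $z=0$ gives $m!/(m'-i)!$ times a mixed discriminant. Its arguments are $x_u$ copies of each $M_u$, $i$ copies of $M$, and $m'-i$ copies of $M_0$. Since $(m'-1)!^2\leq m'!\,(m'-2)!$, Proposition~\ref{prop:alexandrov} gives~\eqref{eq:log-concave} for the polynomial. Its coefficients converge to those of $g_j$ as $s\to\infty$, which proves the claim.

By~\eqref{eq:log-concave}, the matrix
\[
P_{uu'}=1-\frac{\hat\mu^j(x)\,\hat\mu^j(x+u+u')}{\hat\mu^j(x+u)\,\hat\mu^j(x+u')}
\]
is positive semidefinite. By~\eqref{eq:ratio}, $1-P_{uu}\geq\epsilon/(\epsilon+\theta^{-1})=e^{-\ell}$, and hence $|P_{uu'}|<1$ for all $u,u'$. Set
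\[
\Sigma_{uu'}=-\log(1-P_{uu'})=\sum_{i\geq1}\frac{(P_{uu'})^i}i\,.
\]
This matrix is positive semidefinite by the Schur product theorem, and its diagonal entries are at most $\ell$. The required identity holds with $a_u=F_j(x+u)-\frac12F_j(x)$.
\end{proof}

\begin{lemma}\label{lem:step}
For all $0\leq i\leq n$ and $1\leq j\leq n$,
\begin{equation}\label{eq:step}
0\leq\E_{\mu^{j-1}}[F_i]-\E_{\mu^j}[F_i]\leq\frac{\pi\ell}{2\theta}\,\kappa_j\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu^0=\mu^1$, we may take $j\geq2$. Let $y_u\in\R^{j-1}$ be $r_j(u)$ times the $u$-th column of $B_{j-1}$. Then $\sum_u\phi(u)y_u=B_{j-1}(\phi\,r_j)$, so orthonormality gives
\begin{equation}\label{eq:y}
\sum_uy_u=0\qquad\mbox{and}\qquad\max_{\phi\in[-1,1]^U}\Big\|\sum_u\phi(u)y_u\Big\|^2=\kappa_j\,.
\end{equation}
Write $y(z)=\sum_uz_uy_u$ and $M(z)=\theta I+(1-\theta)B_{j-1}ZB_{j-1}^{\top}$. The top left $j\times j$ block of the matrix in~\eqref{eq:noisy} is
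\[
\begin{pmatrix}M(z)&(1-\theta)y(z)\\(1-\theta)y(z)^{\top}&\theta+(1-\theta)\langle r_j,Zr_j\rangle\end{pmatrix}\,,
\]
and $g_{j-1}$ is obtained by replacing $y(z)$ with zero. Let $h(z)$ be the product of the remaining factors of $g_j$, which is a probability generating function. Then
\begin{equation}\label{eq:difference}
g_{j-1}(z)-g_j(z)=(1-\theta)^2\,y(z)^{\top}\big[h(z)\adj M(z)\big]\,y(z)\,.
\end{equation}
Expand $h(z)\adj M(z)=\sum_xG_xz^x$ and $h(z)\det M(z)=\sum_x\nu(x)z^x$. Here $\nu$ is a probability measure, since $M(\one)=I$. By Lemma~\ref{lem:adjugate},
\begin{equation}\label{eq:G}
0\preceq G_x\preceq\theta^{-1}\nu(x)\,I
\end{equation}
in the semidefinite order. Summing the coefficients of~\eqref{eq:difference} against $F_i$ gives
\[
\E_{\mu^{j-1}}[F_i]-\E_{\mu^j}[F_i]=(1-\theta)^2\sum_x\sum_{u,u'}\big(y_u^{\top}G_x\,y_{u'}\big)F_i(x+u+u')\,.
\]
Fix $x$ and substitute the decomposition of Lemma~\ref{lem:psd}. The terms $a_u$ and $a_{u'}$ contribute nothing, as $\sum_uy_u=0$. What remains is the trace of a product of two positive semidefinite matrices. By~\eqref{eq:G}, Proposition~\ref{prop:grothendieck} and~\eqref{eq:y},
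\[
0\leq\sum_{u,u'}\big(y_u^{\top}G_x\,y_{u'}\big)\Sigma_{uu'}\leq\frac{\nu(x)}\theta\sum_{u,u'}\langle y_u,y_{u'}\rangle\,\Sigma_{uu'}\leq\frac{\nu(x)}\theta\cdot\frac{\pi\ell}2\,\kappa_j\,.
\]
Summing over $x$ completes the proof.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of~\eqref{eq:entropy}}}]
Let $H_j=\E_{\mu^j}[F_j]$. The factorials cancel in likelihood ratios, so $\KL(\mu^j\,\|\,\mu^i)=\E_{\mu^j}[F_i]-H_j$. The lower bound in~\eqref{eq:step} with $i=0$ shows that $\E_{\mu^n}[F_0]\leq H_0$, and thus
\[
\KL(\mu^n\,\|\,\mu^0)\leq H_0-H_n\,.
\]
On the other hand, nonnegativity of $\KL(\mu^{j-1}\,\|\,\mu^j)$ and the upper bound in~\eqref{eq:step} with $i=j$ give
\[
H_{j-1}\leq\E_{\mu^{j-1}}[F_j]\leq H_j+\frac{\pi\ell}{2\theta}\,\kappa_j\,.
\]
Now sum over $j$.
\end{proof}

We turn to the transport estimate. The bound~\eqref{eq:entropy} deteriorates as $\theta\to0$, but only about $\theta n$ points are hidden at that noise level, and the two effects balance. To exploit this we reveal the points in continuous time and express the relative entropy through the arrival rates, a standard device for point processes (see, e.g.,~\cite{KL19}).

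Give each point of $T$, and of an independent Poisson process of intensity $\epsilon p$, an independent exponential arrival time of mean one. Let $T_t$ be the multiset of points that have arrived by time $t$, and define $Y_t$ from $Y$ in the same way. Their laws are $\mu^n$ and $\mu^0$ with $\theta=e^{-t}$. Given its present state, the past of either process is an independent thinning of that state, so both are Markov birth processes. The rate at which $T_t$ jumps from $x$ to $x+u$ is the conditional expected number of points at $u$ that are yet to arrive, namely
\[
\lambda^T_t(x,u)=e^{-t}\,\frac{\partial^{x+u}\Phi_T(e^{-t}\one)}{\partial^x\Phi_T(e^{-t}\one)}\,,
\]
where $\Phi_T$ is the generating function of $T_\infty$. The same formula defines $\lambda^Y_t$. By~\eqref{eq:ratio}, both rates lie in $[\epsilon e^{-t}p_u,\,2p_u]$, which justifies the use of the forward and backward equations on functions of linear growth.

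Let $D(t)$ be the relative entropy of $T_t$ with respect to $Y_t$. The log-likelihood ratio at $x$ is $\log[\partial^x\Phi_T(e^{-t}\one)/\partial^x\Phi_Y(e^{-t}\one)]$. Its time derivative is $\sum_u(\lambda^Y_t-\lambda^T_t)(x,u)$, and its increment from $x$ to $x+u$ is $\log(\lambda^T_t/\lambda^Y_t)(x,u)$. Therefore $D(0)=0$ and, with all rates evaluated at $(T_t,u)$,
\begin{equation}\label{eq:derivative}
D'(t)=\E\sum_u\Big[\lambda^T_t\log\frac{\lambda^T_t}{\lambda^Y_t}-\lambda^T_t+\lambda^Y_t\Big]\geq\E\sum_u\Big(\sqrt{\lambda^T_t}-\sqrt{\lambda^Y_t}\Big)^2\,.
\end{equation}

We also need a form of the stochastic covering property of~\cite{PP14} for the $1$-out process. We prove it by the usual alternating path argument for matchings (cf.~\cite{JS89}).

\begin{lemma}\label{lem:covering}
Let $f:\Z_+^U\to\R$ be $1$-Lipschitz with respect to $\|\cdot\|_1$, and for $0<t<t_0$ let $f_t(x)=\E[f(Y_{t_0})\mid Y_t=x]$. Then $|f_t(x+u)-f_t(x)|\leq2$ for all $x$ and $u$.
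\end{lemma}

\begin{proof}
List the points of $x$ as $u_1,\ldots,u_s$. Given $Y_t=x$, match each point to the row that picked it, leaving the Poisson points unmatched; identical points are listed in random order. With $\theta=e^{-t}$, the conditional probability of a matching $\mathcal M$ is proportional to
\[
\prod_{(i,v)\in\mathcal M}\frac{r_v(u_i)^2}{\epsilon\theta p_{u_i}}\,.
\]
Given $\mathcal M$, the points yet to arrive are a fresh choice $R(v)$ for each unmatched row $v$, together with a Poisson process of intensity $\epsilon\theta p$.

Let $\mathcal M$ and $\mathcal M'$ be independent samples for $x$ and $x+u$. The additional point is not covered by $\mathcal M$, so its component in $\mathcal M\triangle\mathcal M'$ is a path starting at that point, possibly of length zero. Exchanging the edges of $\mathcal M$ and $\mathcal M'$ that lie off this path is a weight-preserving involution on pairs of matchings. Hence the matching that agrees with $\mathcal M'$ on the path and with $\mathcal M$ elsewhere has the law of $\mathcal M'$. Its set of unmatched rows differs from that of $\mathcal M$ at most in the far endpoint of the path. We can thus couple the future arrivals so that they differ in at most one point. Counting $u$ as well, the two values of $Y_{t_0}$ are within distance $2$.
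\end{proof}

\begin{proof}[\textbf{\emph{Proof of~\eqref{eq:orthonormal}}}]
Take $\epsilon=\delta$ and $t_0=\lceil\log(1/\delta)\rceil$. By Proposition~\ref{prop:entropy},
\begin{equation}\label{eq:D-bound}
D(t)\lesssim n\delta^2e^t\log(1/\delta)\quad\mbox{for }0\leq t\leq t_0\,.
\end{equation}
By Kantorovich duality it suffices to bound $|\E f(T)-\E f(Y)|$ for $1$-Lipschitz $f$. Both $\E\|T-T_{t_0}\|_1$ and $\E\|Y-Y_{t_0}\|_1$ are at most $(\epsilon+e^{-t_0})n\leq2\delta n$, so we may compare $T_{t_0}$ and $Y_{t_0}$ instead. The two processes start from the empty set. The backward equation for $f_t$ and the forward equation for $T_t$ therefore give
\[
\E f(T_{t_0})-\E f(Y_{t_0})=\int_0^{t_0}\E\sum_u(\lambda^T_t-\lambda^Y_t)(T_t,u)\,\big[f_t(T_t+u)-f_t(T_t)\big]\,dt\,.
\]
For $a,b\geq0$ we have $|a-b|\leq2\sqrt a\,|\sqrt a-\sqrt b|+(\sqrt a-\sqrt b)^2$. Moreover, $\E\sum_u\lambda^T_t(T_t,u)=(1+\epsilon)ne^{-t}$. By Lemma~\ref{lem:covering}, Cauchy--Schwarz and~\eqref{eq:derivative},
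\begin{align*}
|\E f(T_{t_0})-\E f(Y_{t_0})|&\lesssim\int_0^{t_0}\Big[\sqrt{ne^{-t}D'(t)}+D'(t)\Big]dt\\
&\leq\sum_{i=0}^{t_0-1}\sqrt{ne^{-i}D(i+1)}+D(t_0)\,.
\end{align*}
By~\eqref{eq:D-bound}, each term of the sum is $\lesssim n\delta\log^{1/2}(1/\delta)$, while $D(t_0)\lesssim n\delta\log(1/\delta)$. This proves~\eqref{eq:orthonormal}.
\end{proof}

\section{Approximation for general matrices}\label{sec:general}

The Gram matrix $BB^{\top}$ may be singular, as it is for spanning trees and hypertrees, so we cannot orthonormalize the rows directly. We first append columns of small total weight that raise its spectrum to at least $1$.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:upper}}}]
Since $W_1(T,Y)\leq2n$, we may assume that $\delta:=\sqrt{6\kappa}\leq\frac12$. Let $A=BB^{\top}-I$, and write $A=A_+-A_-$ for its decomposition into positive and negative parts. The diagonal of $A$ vanishes, and taking $\phi=\one$ in~\eqref{eq:kappa} shows that $\tr A^2\leq\kappa n$. Hence
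\begin{equation}\label{eq:A}
\tr A_+^2+\tr A_-^2\leq\kappa n\,,\qquad\tr A_-=\tfrac12\tr|A|\leq\tfrac12n\sqrt\kappa\,.
\end{equation}
Write $A_-=\sum_i\sigma_i\psi_i\psi_i^{\top}$ with orthonormal $\psi_i$, and let $Q$ be the matrix with columns $\sqrt{\sigma_i}\,\psi_i$. The augmented matrix $\tilde B=[\,B\ \ Q\,]$ has Gram matrix
\[
S=\tilde B\tilde B^{\top}=I+A_+\succeq I\,.
\]
Let $\rho_1,\ldots,\rho_n$ be the rows of $\tilde B$, and let $r_1,\ldots,r_n$ be their Gram--Schmidt orthonormalization. Denote by $\tilde T$ and $\tilde Y$ the determinantal and $1$-out processes of the matrix with rows $r_v$, and define $\Pi_v$ and $\kappa_v$ for that matrix as in \S\ref{sec:orthonormal}. We compare $T$ to $\tilde T$, then $\tilde T$ to $\tilde Y$, and finally $\tilde Y$ to $Y$.

The set $\tilde T\cap U$ is determinantal with kernel $K'=B^{\top}S^{-1}B$. This is a positive contraction whose range lies in that of $K$, so it commutes with $K$ and $K'\preceq K$. Determinantal measures with commuting ordered kernels are stochastically ordered~\cite[Theorem~8.1]{Lyons03}, so there is a coupling with $\tilde T\cap U\subset T$. As $|T|\leq n=|\tilde T|$, in this coupling $|T\triangle\tilde T|\leq2|\tilde T\setminus U|$. Thus
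\begin{equation}\label{eq:first}
W_1(T,\tilde T)\leq2\tr(Q^{\top}S^{-1}Q)\leq2\tr A_-\leq n\sqrt\kappa\,.
\end{equation}

Next, every principal submatrix of $S$ dominates the identity. It follows that $\|\rho_v-\Pi_v\rho_v\|\geq1$, and that for every vector $y$,
\begin{equation}\label{eq:projection}
\|\Pi_vy\|^2\leq\sum_{w<v}\langle\rho_w,y\rangle^2\,.
\end{equation}
In particular, $\|\Pi_v\rho_v\|^2\leq(A_+^2)_{vv}$. Let $\beta_v$ denote the $v$-th maximum in~\eqref{eq:kappa}, and let $\phi$ be a $[-1,1]$-valued function on the columns of $\tilde B$. The new columns contribute the vector $\sum_i\phi(i)\sigma_i\psi_i(v)\psi_i$ to $\tilde B(\phi\rho_v)$, and its squared norm is at most $(A_-^2)_{vv}$. By~\eqref{eq:projection},
\[
\|\Pi_v(\phi\,r_v)\|\leq\|\Pi_v(\phi\rho_v)\|+\|\Pi_v\rho_v\|\leq\beta_v^{1/2}+(A_-^2)_{vv}^{1/2}+(A_+^2)_{vv}^{1/2}\,.
\]
Squaring, summing over $v$ and using~\eqref{eq:A}, we get $\sum_v\kappa_v\leq6\kappa n=\delta^2n$. Theorem~\ref{thm:orthonormal} now yields
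\begin{equation}\label{eq:second}
W_1(\tilde T,\tilde Y)\lesssim n\sqrt\kappa\,\log^{3/2}(1/\kappa)\,.
\end{equation}

Finally, for unit vectors $a$ and $b$, the total variation distance between the laws $(a_u^2)$ and $(b_u^2)$ is at most $\frac12\|a-b\|\,\|a+b\|$, which is the sine of the angle between them. For $r_v$ and $\rho_v/\|\rho_v\|$, this sine is at most $\|\Pi_v\rho_v\|$. The law defined by $\rho_v/\|\rho_v\|$ gives mass at most $(A_-)_{vv}$ to the new columns, and conditioned on $U$ it is the law of $R(v)$. Coupling the choices row by row, we obtain
\begin{equation}\label{eq:third}
W_1(\tilde Y,Y)\leq2\sum_v\Big[(A_+^2)_{vv}^{1/2}+(A_-)_{vv}\Big]\leq3n\sqrt\kappa\,.
\end{equation}
Adding~\eqref{eq:first}, \eqref{eq:second} and~\eqref{eq:third} gives~\eqref{eq:upper}.
\end{proof}

\section{Lower bounds from signed cycles}

We distinguish $T$ from $X$ by a polynomial of logarithmic degree, which counts cycles with signs. Signed cycle counts are a familiar test statistic for random graphs (see, e.g.,~\cite{Banerjee18}). We show that ours is Lipschitz up to a negligible error by excluding small subgraphs with many cycles, in the spirit of the tangles of~\cite{Friedman08}. In this section $d\to\infty$, and constants may depend on $k$ and $\epsilon$.

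It suffices to treat $n=(k+1)d$. Indeed, for a block diagonal matrix, any coupling of $T$ and $X$ restricts to a coupling in each block.

Let $V=\{0,\ldots,k\}\times\F_d$, and let $U$ be the set of the $d^2$ \emph{edges}
\[
\{(i,a+bi):0\leq i\leq k\}\,,\qquad a,b\in\F_d\,.
\]
Each vertex lies in $d$ edges. Two distinct vertices lie in exactly one common edge if their first coordinates differ, and in none otherwise. For $v\in u$, let $B_{vu}=\pm d^{-1/2}$ with independent uniform signs, and let $B_{vu}=0$ otherwise. Every outcome is a $(d,k)$-incidence matrix.

Set
\[
L=\Big\lfloor\frac{(1-\epsilon)\log d}{\log(k(k+1))}\Big\rfloor\,.
\]
By a \emph{cycle} we mean a set of $L$ edges, arranged cyclically, in which consecutive edges share exactly one vertex and all other pairs are disjoint. The number $\mathcal N$ of cycles satisfies
\begin{equation}\label{eq:cycle-count}
\frac{(kd)^L}{8L}\leq\mathcal N\leq(kd)^L\,.
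\end{equation}
To see this, consider sequences of $L$ vertices in which cyclically consecutive terms have different first coordinates. There are $(k^L+(-1)^Lk)d^L$ of them, and each determines a sequence of $L$ edges. For a uniformly chosen sequence, two consecutive edges coincide with probability $1/d$, and two nonconsecutive edges meet with probability at most $(k+1)/d$. So all but an $O(L^2/d)$ fraction of the sequences give cycles, and each cycle arises $2L$ times.

For a cycle $\gamma$, let $B_\gamma$ be the matrix formed by its columns, in cyclic order. The matrix $dB_\gamma^{\top}B_\gamma$ has diagonal entries $k+1$, and its other nonzero entries are signs $t_1,\ldots,t_L$ in the cyclically adjacent positions. Expanding over permutations,
\begin{equation}\label{eq:cycle-det}
\det(dB_\gamma^{\top}B_\gamma)=a_L+2s(\gamma)\,,\qquad s(\gamma):=(-1)^{L-1}t_1\cdots t_L\,,
\end{equation}
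where $a_L$ depends only on $k$ and $L$. By Hadamard's inequality, both values $a_L\pm2$ lie in $[0,(k+1)^L]$. Our statistic is
\[
F(S)=\sum_{\gamma\subset S}s(\gamma)\,,\qquad S\subset U\,.
\]

\begin{lemma}\label{lem:mean}
For large $d$ the signs can be chosen so that
\begin{equation}\label{eq:mean}
\E F(T)-\E F(X)\geq\frac{k^L}{8L}\,,
\end{equation}
and so that, for some $q=(1+O(1/d))(k+1)/d$,
\begin{equation}\label{eq:inclusion}
\max\{\P(S\subset T),\,\P(S\subset X)\}\leq q^{|S|}\quad\mbox{for all }S\subset U\,.
\end{equation}
\end{lemma}

\begin{proof}
The variables $s(\gamma)$ are, up to a common sign, products over distinct sets of independent signs. They are thus orthonormal, and $|\sum_\gamma s(\gamma)|\leq2\sqrt{\mathcal N}$ with probability at least $3/4$.

Split $A=BB^{\top}-I$ into $d\times d$ blocks according to first coordinates. The diagonal blocks vanish. Within any other block the entries are independent and uniform on $\{\pm1/d\}$, since they come from distinct columns of $B$. A $d\times d$ matrix of independent uniform signs has operator norm $O(\sqrt d)$ with probability $1-o(1)$ (see, e.g.,~\cite[Theorem~4.4.5]{Vershynin18}). We may therefore fix signs for which
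\[
\Big|\sum_\gamma s(\gamma)\Big|\leq2\sqrt{\mathcal N}\qquad\mbox{and}\qquad\|A\|_{\mathrm{op}}=O(d^{-1/2})\,.
\]
Then $(I+A)^{-1}=I-A+E$ with $\|E\|_{\mathrm{op}}=O(1/d)$, so every entry of $(I+A)^{-1}-I$ is $O(1/d)$. As $K=B^{\top}(I+A)^{-1}B$, we get $K_{uu}=(1+O(1/d))(k+1)/d$, and Hadamard's inequality gives~\eqref{eq:inclusion} for $T$. For $X$, it follows from a union bound over the distinct rows that pick the edges of $S$.

The restriction of $(I+A)^{-1}$ to the $kL$ vertices of a cycle is within $O(L/d)$ of the identity in operator norm. By~\eqref{eq:cycle-det}, uniformly in $\gamma$,
\[
\P(\gamma\subset T)=d^{-L}\big(a_L+2s(\gamma)\big)\big(1+O(L^2/d)\big)\,.
\]
In contrast, $\P(\gamma\subset X)$ is the same for all cycles, and is at most $(k+1)^Ld^{-L}$. Consequently,
\[
\E F(T)-\E F(X)=\mathcal Nd^{-L}\Big[2+O\Big((k+1)^L\big(\mathcal N^{-1/2}+L^2/d\big)\Big)\Big]\,.
\]
Since $(k+1)^L\leq d^{1-\epsilon}$ and $L\to\infty$, the error term is $o(1)$, and~\eqref{eq:cycle-count} gives~\eqref{eq:mean}.
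\end{proof}

\begin{lemma}\label{lem:lipschitz}
There are a constant $M$ and a function $\mathrm{bad}:2^U\to\Z_+$ such that
\begin{equation}\label{eq:lipschitz}
|F(S)-F(S')|\leq M|S\triangle S'|+\mathrm{bad}(S)+\mathrm{bad}(S')\quad\mbox{for all }S,S'\subset U\,,
\end{equation}
and such that $\E\,\mathrm{bad}(T)+\E\,\mathrm{bad}(X)=o(1)$ for the signs of Lemma~\ref{lem:mean}.
\end{lemma}

\begin{proof}
Let $H$ be a set of edges, and add distinct edges $u_1,\ldots,u_j\notin H$ to it one at a time, where $1\leq j\leq L$. A vertex of $u_i$ is \emph{old} if it lies in an edge of $H\cup\{u_1,\ldots,u_{i-1}\}$, and \emph{new} otherwise. Call the sequence an \emph{ear} of $H$ if the following hold:
\begin{itemize}
\item for $i<j$, the edge $u_i$ has exactly one old vertex;
\item for $2\leq i<j$, that vertex is a new vertex of $u_{i-1}$;
\item the last edge $u_j$ has at least two old vertices.
\end{itemize}
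Let $r=\lceil2/\epsilon\rceil$. A cycle $\gamma\subset S$ is \emph{bad} if, starting from $\gamma$, one can add $r$ successive ears inside $S$. Let $\mathrm{bad}(S)$ be the number of bad cycles.

All the edge sets in this definition cover $O(L)$ vertices. In an ear, each edge $u_i$ with $2\leq i<j$ can be chosen in at most $kd$ ways. The last edge can be chosen in $O(L^2)$ ways, since two vertices determine it, and when $j\geq2$ the first can be chosen in $O(Ld)$ ways. As $(kdq)^L=O(d^{1-\epsilon})$, the sum of $q^j$ over all ears of a given set is
\[
O\Big(\sum_{j=1}^LL^3(kdq)^{j-1}q\Big)=O(L^4d^{-\epsilon})\,.
\]
By~\eqref{eq:cycle-count} and~\eqref{eq:inclusion}, both $\E\,\mathrm{bad}(T)$ and $\E\,\mathrm{bad}(X)$ are $O(d\,(L^4d^{-\epsilon})^r)=o(1)$.

Now let $\gamma\subset S$ be a cycle that is not bad, and start with $H=\gamma$. Suppose that some cycle $\gamma'\subset S$ shares an edge with $\gamma$ and is not contained in $H$. Take a maximal run of consecutive edges of $\gamma'$ outside $H$, and add them in order. Each has an old vertex, shared with its predecessor in $\gamma'$. The last has a second one, shared with its successor. Stopping at the first edge with two or more old vertices thus produces an ear, which we add to $H$.

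Since $\gamma$ is not bad, this procedure ends after at most $r-1$ ears. At that point $H$ contains every cycle in $S$ that shares an edge with $\gamma$. The cycle space of the vertex--edge incidence graph of $H$ has dimension $1$ at the start, and each ear increases the dimension by at most $k$. So $H$ contains at most $M:=2^{kr}$ cycles.

It follows that every edge of $S$ lies in at most $M$ cycles of $S$ that are not bad. The number of cycles contained in $S$ but not in $S'$ is therefore at most $M|S\setminus S'|+\mathrm{bad}(S)$. Adding the symmetric bound gives~\eqref{eq:lipschitz}.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:lower}}}]
Choose signs as in Lemma~\ref{lem:mean}, and take expectations in~\eqref{eq:lipschitz} under an optimal coupling of $T$ and $X$. This gives
\[
M\,W_1(T,X)\geq\frac{k^L}{8L}-o(1)\,.
\]
We have $k^L\geq k^{-1}d^{(1-\epsilon)(1-\alpha_k)}$ and $L=O(\log d)$. Hence, for large $d$,
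\[
W_1(T,X)\geq(k+1)\,d^{1-\alpha_k-\epsilon}=n\,d^{-\alpha_k-\epsilon}\,.\qedhere
\]
\end{proof}

\section{An application to random hypertrees}\label{sec:application}

Fix $k\geq2$. We identify a $k$-dimensional simplicial complex on $N$ vertices that has a complete $(k-1)$-skeleton with its set of $k$-faces. Such a complex is a \emph{hypertree} if its rational homology vanishes in dimensions $k-1$ and $k$. By Kalai's formula~\cite{Kalai83},
\begin{equation}\label{eq:kalai}
\P(T=S)=|H_{k-1}(S;\Z)|^2\,N^{-\binom{N-2}k}
\end{equation}
defines a probability measure on hypertrees. It is the determinantal process of the $k$-th boundary matrix of the complete complex (see~\cite{Lyons09}). After normalization, this is a $(d,k)$-incidence matrix with $n=\binom Nk$ and $d=N-k$. The corresponding set $X$ is the $1$-out complex of Linial and Peled~\cite{LP19}, in which every $(k-1)$-face picks a uniform $k$-face containing it.

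Linial and Peled showed that the top homology of $X$ has dimension $o(N^k)$. M\'esz\'aros showed that $n^{-1}\log|H_{k-1}(T;\Z)|$ converges in probability to a positive constant (see~\cite[\S1.3]{MP}). Theorem~\ref{thm:upper} gives a power saving in the first statement for rational homology. It also expresses the expected log-torsion, up to an error with a power saving, by a count in which no signs appear. Let $\mathcal R(Y)$ be the number of choice functions $R$ that produce the multiset $Y$.

\begin{theorem}\label{thm:hypertrees}
As $N\to\infty$ with $k$ fixed, $W_1(T,Y)=O(N^{k-1/2}\log^{3/2}N)$. Moreover,
\begin{equation}\label{eq:betti}
\E\big[\dim H_{k-1}(X;\mathbb Q)+\dim H_k(X;\mathbb Q)\big]=O\big(N^{k-1/2}\log^{3/2}N\big)\,,
\end{equation}
and
\begin{equation}\label{eq:torsion}
\E\log|H_{k-1}(T;\Z)|=\tfrac12\,\E\log\mathcal R(Y)+O\big(N^{k-1/2}\log^{5/2}N\big)\,.
\end{equation}
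\end{theorem}

\begin{proof}
The first assertion is~\eqref{eq:upper-incidence}. Adding or removing a $k$-face changes the sum of dimensions in~\eqref{eq:betti} by one, and this sum vanishes for $T$. It is thus at most $|T\triangle X|$ under any coupling, which gives~\eqref{eq:betti}.

For~\eqref{eq:torsion}, let $\Ent$ denote Shannon entropy. For an integer-valued random variable $\zeta$ and $0<\eta\leq\frac12$, comparison with the law proportional to $\eta^{|\cdot|}$ gives $\Ent(\zeta)\leq4\eta+\E|\zeta|\log(1/\eta)$. Apply this with $\eta=N^{-2}$ to each of the $\binom N{k+1}$ coordinates of $T-Y$, under an optimal coupling. Then
\[
|\Ent(T)-\Ent(Y)|\leq\Ent(T-Y)\leq4N^{k-1}+2W_1(T,Y)\log N\,.
\]
By~\eqref{eq:kalai}, and since all $d^n$ choice functions are equally likely,
\begin{align*}
\Ent(T)&=\tbinom{N-2}k\log N-2\,\E\log|H_{k-1}(T;\Z)|\,,\\
\Ent(Y)&=\tbinom Nk\log(N-k)-\E\log\mathcal R(Y)\,.
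\end{align*}
The two leading terms differ by $O(N^{k-1}\log N)$, and~\eqref{eq:torsion} follows.
\end{proof}

\end{document}
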